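# The universal Thouless invariant from one eigenvector

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goller, Singh, Spiegel and Venuti constructed a class in $\check H^1(\mathcal B_U;\widehat G)$ on the space of $G$-symmetric injective matrix product states, and proved that its pullbacks are phase invariants. We give a short, self-contained proof of their theorem, for the same class and every compact Hausdorff group $G$. The proof removes their paracompactness assumption. We also show that, over a compact Hausdorff parameter space, every class occurs as an invariant.

## 1. Known results and what is new

A loop of $G$-symmetric states of a spin chain pumps a character of $G$. Bachmann, De Roeck, Fraas and Jappens [1] proved that this character classifies loops of invertible states, for a notion of homotopy based on almost local evolutions. For matrix product states, Shiozaki defined it for loops of tensors [8] and for discretized parameter spaces [9].

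Goller, Singh, Spiegel and Venuti [2] treat arbitrary continuous families, using the classifying space of [11]. Their main theorem constructs a universal Čech class whose pullbacks are phase invariants. Theirs is the only earlier proof that I know.

The difficulty is local. Each symmetric state carries a projective representation of $G$ on its bond space. These representations must be lifted continuously, with a locally constant multiplier, although the bond dimension jumps. In [2] this takes eighteen preliminary results and an appendix. The authors prove continuity by Moore–Penrose estimates, patch together arbitrary local lifts, and show that the multipliers vary continuously. They then make the multipliers constant by Haar averaging and prove that this correction is jointly measurable. They deduce phase invariance from the contractibility of spaces of embeddings into $G$-universes.

Here the lift is given by one equation. Let $w$ be a lift at a reference state, and let $S$ be the dominant eigenvector of the mixed transfer operator between a nearby state and the reference state. We define the lift $v$ at the nearby state by
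$$v(g)\,S=S\,w(g).$$
This equation is multiplicative, so $v$ has exactly the multiplier of $w$ and nothing needs correcting. Continuity follows from a closed graph argument. Phase invariance follows by applying the construction directly to finite-dimensional on-site spaces.

The linear algebra has known sources. Lemma 1 is standard; compare [7, Lemma 1]. That paper also identifies the eigenvector of the twisted transfer operator used in Lemma 3. Transfer operators of block triangular tensors appear in [6]. Shiozaki, Heinsdorf and Ohyama [10] call two states close when their mixed transfer operator has a dominant eigenvalue, and observe that close states lie in the same symmetry-protected phase. The idea behind Lemma 2 is theirs; see also [9].

What is new is the use of this eigenvector to produce explicit charts on the whole classifying space, and the resulting proof of Theorem 1. The removal of paracompactness and the realization result, Theorem 2, also go beyond [2]. The proofs take only definitions from [2] and [11].

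## 2. Definitions and statement

Let $G$ be a compact Hausdorff group, $\mathbb T=\mathrm U(1)$, and $\widehat G$ the discrete group of continuous homomorphisms $G\to\mathbb T$. Let $U$ be a unitary representation of $G$ on $\mathbb C^d$, $1\le d\le\infty$. Here $\mathbb C^\infty$ consists of the finitely supported sequences, and $U$ is assumed to be a union of continuous finite-dimensional representations.

**States.** A *tensor* is a finitely supported family $A=(A^i)$ of square matrices of one size, indexed by the basis of $\mathbb C^d$. A *core* is a tensor $k$ whose matrices span $M_\chi(\mathbb C)$ and satisfy $\sum_i k^ik^{i*}=1$. Let $\mathcal B$ be the set of classes $[k]$ of cores of all sizes under $k\sim\mu uku^*$, where $\mu\in\mathbb T$ and $u$ is unitary.

A tensor $A$ *presents* the core $k$ if there is an isometry $J$ such that
$$A^i=A^iJJ^*,\qquad J^*A^i=k^iJ^*. \tag{1}$$
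This says that $A^i=\left(\begin{smallmatrix}k^i&0\\ m^i&0\end{smallmatrix}\right)$ in some orthonormal basis. The range of $J$ is $(\bigcap_i\ker A^i)^\perp$, so $p(A)=[k]$ is well defined.

Let $\mathcal E_n$ be the space of such tensors of size $n$ with $A^i=0$ for $i>n$, in its Euclidean topology. As in [2, 11], $\mathcal B$ has the quotient topology from $p:\bigsqcup_n\mathcal E_n\to\mathcal B$.

**Symmetry.** A linear isometry $\iota:\mathbb C^d\to\mathbb C^{d'}$ acts on tensors by $(\iota A)^i=\sum_j\iota_{ij}A^j$. It takes cores to cores and preserves (1). Write $gA$ for $U(g)A$. For a core $k$, set
$$\Gamma_k=\{(g,v)\in G\times \mathrm U(\chi):\ gk=\lambda v^*kv\text{ for some }\lambda\in\mathbb T\}.$$
This is a compact subgroup of $G\times\mathrm U(\chi)$. Since the $k^i$ span, the equation $k=\lambda v^*kv$ forces $\lambda=1$ and $v\in\mathbb T$. So the kernel of $\Gamma_k\to G$ is $\mathbb T$.

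Call $k$ *symmetric* if $\Gamma_k\to G$ is onto, and let $\mathcal B_U\subset\mathcal B$ be the subspace of symmetric classes. An isometric intertwiner $\iota$ from $U$ to $U'$ induces a map $\iota_*:\mathcal B_U\to\mathcal B_{U'}$, $[k]\mapsto[\iota k]$. It is continuous because, after padding with zeros, $A\mapsto\iota A$ maps each $\mathcal E_n$ continuously into some $\mathcal E_{n'}$.

**Charts.** Let $t_k$ be the unique matrix of trace one with $\sum_i k^{i*}t_kk^i=t_k$. It exists and is positive definite by Lemma 1 below. Let $\mathbb S$ be the unit sphere of the finitely supported matrices, with the Hilbert–Schmidt metric. For unitary $v$, let $\xi(k,v)\in\mathbb S$ be the normalization of the matrix
$$\big(\operatorname{Tr}[\,t_k\,v\,k^ik^{j*}]\big)_{i,j}.$$
This matrix is nonzero because the $k^ik^{j*}$ span. For $c,\mu\in\mathbb T$ and unitary $u$,
$$\xi(k,cv)=c\,\xi(k,v),\qquad \xi(\mu uku^*,uvu^*)=\xi(k,v). \tag{2}$$

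Choose a normalized Borel cocycle representing each class of the Borel cohomology group $H^2(G;\mathbb T)$. Let $f:X\to\mathcal B_U$ be continuous. A *chart* for $f$ is an open set $O\subset X$ with a Borel map $\sigma:G\times O\to\mathbb S$ satisfying three conditions.

- **(C1)** If $x\in O$ and $f(x)=[k]$, then $\sigma(g,x)=\xi(k,v(g))$ with $(g,v(g))\in\Gamma_k$. By (2), $v(g)$ is unique.
- **(C2)** We have $v(g)v(h)=\eta(g,h)v(gh)$, where the *multiplier* $\eta$ is one of the chosen representatives and does not depend on $x$.
- **(C3)** The map $\sigma(g,x)$ is continuous in $x$, uniformly in $g$.

An *atlas* is a family of charts $(O_\alpha,\sigma_\alpha)$ covering $X$. Its transition functions are
$$\phi_{\alpha\beta}(x)(g)=\langle\sigma_\alpha(g,x),\sigma_\beta(g,x)\rangle,
\quad\text{so that}\quad v_\beta(g)=\phi_{\alpha\beta}(x)(g)\,v_\alpha(g). \tag{3}$$
These are exactly the data of [2, §4.2], where $\sigma_\alpha$ is written $\hat\xi_\alpha$.

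**Phases.** A *family* is a continuous map $\psi:X\to\mathcal B_W$ with $W$ finite-dimensional. Being *in the same phase* is the equivalence relation generated by three moves [2, §3]:

- homotopy;
- $\psi\mapsto\iota_*\psi$, where $\iota$ is a unitary intertwiner;
- $\psi\mapsto\iota_*\psi$, where $\iota(y)=y\otimes e$ and $e$ is an invariant unit vector of another finite-dimensional representation.

In [2], $\mathcal B_W$ is written $\mathcal Q_W(\mathscr H)$ and is topologized using a single sufficiently large $\mathcal E_n$. That topology is at least as fine as ours, so all families and homotopies of [2] are included here.

**Theorem 1.** *Let $X$ be any topological space and $f:X\to\mathcal B_U$ a continuous map.*

*(a) The map $f$ has an atlas. For every atlas, (3) is a Čech cocycle with values in $\widehat G$. Its class $\Phi(f)\in\check H^1(X;\widehat G)$ is independent of the atlas and of the chosen representatives.*

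*(b) We have $\Phi(f)=f^*\Phi_U$, where $\Phi_U=\Phi(\mathrm{id}_{\mathcal B_U})$. Also $\Phi(\iota_*f)=\Phi(f)$ for every isometric intertwiner $\iota$.*

*(c) Homotopic maps have the same class, and so do families in the same phase.*

Part (a) is [2, Theorem 4.24], together with the existence of the data on which it rests. Parts (b) and (c) contain [2, Propositions 4.26 and 4.27, Theorem 4.29]. The last two of these assume that $X$ is paracompact Hausdorff.

## 3. Three lemmas

For tensors $A,B$, possibly of different sizes, define the mixed transfer operator
$$E_{A,B}(Y)=\sum_iA^iYB^{i*}.$$
For every isometry $\iota$ we have $E_{\iota A,\iota B}=E_{A,B}$.

Call an eigenvalue *dominant* if it is nonzero, algebraically simple, and strictly larger in modulus than all the others. Having a dominant eigenvalue is an open condition on a matrix, and that eigenvalue varies continuously.

**Lemma 1.** *Let $k,\ell$ be cores.*

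*(a) $E_{k,\ell}$ is a contraction for the operator norm. If $E_{k,\ell}(Y)=zY$ with $|z|=\|Y\|=1$, then $Y$ is unitary and $k=zY\ell Y^*$.*

*(b) The number $1$ is a dominant eigenvalue of $E_{k,k}$ and of its adjoint $E_{k,k}^\dagger(Y)=\sum_i k^{i*}Yk^i$. The adjoint has a positive definite fixed point.*

*Proof.* (a) The maps $Ky=(k^{i*}y)_i$ and $Ly=(\ell^{i*}y)_i$ are isometries, and $E_{k,\ell}(Y)=K^*(1\otimes Y)L$. This proves the first claim.

For $y$ in the nonzero subspace $\ker(1-Y^*Y)$,
$$\|y\|=\|K^*(1\otimes Y)Ly\|\le\|(1\otimes Y)Ly\|\le\|Ly\|=\|y\|.$$
Equality in the second inequality shows that this subspace is invariant under all $\ell^{i*}$. It is therefore the whole space, and $Y$ is an isometry.

Equality in the first gives $(1\otimes Y)L=KK^*(1\otimes Y)L=zKY$, that is, $Y\ell^{i*}=zk^{i*}Y$. So the range of $Y$ is invariant under all $k^{i*}$. Hence $Y$ is unitary and $k=zY\ell Y^*$.

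(b) For $\ell=k$, part (a) forces $z=1$ and $Y$ scalar. A contraction has no nontrivial Jordan block at $1$, so $1$ is dominant. The adjoint preserves positivity and trace. Its iterates on $1/\chi$ therefore converge to a positive semidefinite fixed point of trace one. The kernel of this fixed point is invariant under all $k^i$, so it is zero. ∎

**An open cover.** Let $A,B$ present $k,\ell$ through isometries $J,J'$, and put $\pi(Y)=J^*YJ'$. The map $\pi$ is onto. By (1),
$$E_{A,B}|_{\ker\pi}=0,\qquad \pi E_{A,B}=E_{k,\ell}\,\pi. \tag{4}$$
So $E_{A,B}$ and $E_{k,\ell}$ have the same nonzero eigenvalues, with multiplicities, and $\pi$ takes the corresponding eigenvectors to eigenvectors.

By Lemma 1(a), $k$ is symmetric if $E_{gk,k}$ has spectral radius $1$ for every $g$. The converse also holds, since $gk=\lambda v^*kv$ gives $E_{gk,k}(v^*)=\lambda v^*$. By (4) and continuity of the spectral radius, $\mathcal B_U$ is closed in $\mathcal B$.

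Fix a symmetric core $\ell$ of size $r$, and put
$$O_\ell=\{[k]\in\mathcal B_U:\ E_{k,\ell}\text{ has a dominant eigenvalue}\}.$$
The condition depends only on $[k]$: replacing $k$ by $\mu uku^*$ multiplies the eigenvalues by $\mu$ and the eigenvectors by $u$. The set $O_\ell$ is open in $\mathcal B_U$ by (4), and it contains $[\ell]$ by Lemma 1(b).

**Lemma 2.** *Let $[k]\in O_\ell$, and let $S$ be a dominant eigenvector of $E_{k,\ell}$. For each $(g,w)\in\Gamma_\ell$ there is exactly one $v=\tau_k(g,w)$ such that*
$$(g,v)\in\Gamma_k,\qquad vS=Sw. \tag{5}$$
*The map $\tau_k$ is a homomorphism, and $\tau_k(g,cw)=c\,\tau_k(g,w)$ for $c\in\mathbb T$.*

*Proof.* Write $g\ell=\mu w^*\ell w$, and choose any unitary $v$ with $gk=\lambda v^*kv$. Since $E_{k,\ell}=E_{gk,g\ell}$,
$$E_{k,\ell}(S)=\lambda\bar\mu\;v^*E_{k,\ell}(vSw^*)\,w.$$
Thus $vSw^*$ is an eigenvector whose eigenvalue has maximal modulus. It is therefore a multiple of $S$, and the factor has modulus one because $v$ and $w$ are unitary. Exactly one rescaling of $v$ makes the factor $1$. Condition (5) is preserved under products and under multiplying $v$ and $w$ by the same phase, so uniqueness gives the last two claims. ∎

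Replacing $k$ by $\mu uku^*$ conjugates $\tau_k$ by $u$. By (2), we obtain a well-defined map
$$F:O_\ell\times\Gamma_\ell\to\mathbb S,\qquad F([k],g,w)=\xi\big(k,\tau_k(g,w)\big).$$

**Lemma 3.** *The map $F$ is continuous.*

*Proof.* A quotient map remains one after restriction over a closed or an open set. It also remains one after taking the product with the identity of a compact Hausdorff space [5, Theorem XII.4.1]. So it suffices to prove continuity on
$$Z=\big(p^{-1}(O_\ell)\cap\mathcal E_n\big)\times\Gamma_\ell.$$

For $(A,g,w)\in Z$, let $z(A)$ be the dominant eigenvalue of $E_{A,\ell}$. Consider the conditions
$$\sum_iA^{i*}M\,(gA)^i=\lambda M,\qquad E_{A,\ell}(R)=z(A)R,\qquad \operatorname{Tr}[R^*MRw^*]\in[0,\infty). \tag{6}$$
The unknowns are $\lambda\in\mathbb T$, an $n\times n$ matrix $M$ and an $n\times r$ matrix $R$, with Hilbert–Schmidt norms $\|M\|_2=\|R\|_2=1$. They range over a compact space $C$, and (6) defines a closed subset of $Z\times C$.

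We solve (6). Take $k,J$ as in (1), put $v=\tau_k(g,w)$, and write $gk=\lambda_0v^*kv$.

By (1), the first condition forces $M=JJ^*MJJ^*$. Writing $M=JNvJ^*$ turns that condition into $\lambda_0E_{k,k}^\dagger(N)=\lambda N$. By Lemma 1(b), this holds exactly when $\lambda=\lambda_0$ and $N=ct_k$ for a scalar $c$.

The second condition says that $R$ is a dominant eigenvector. By (4), $S=J^*R$ is then a dominant eigenvector of $E_{k,\ell}$. By (5),
$$\operatorname{Tr}[R^*MRw^*]=c\operatorname{Tr}[S^*t_kvSw^*]=c\operatorname{Tr}[S^*t_kS].$$
The last trace is positive, so the third condition says that $c\ge0$. Thus (6) is solvable, and every solution has the same first matrix,
$$M=Jt_kvJ^*/\|t_k\|_2 .$$

This makes $M$ a function on $Z$. The preimage of a closed set under $M$ is the projection of a closed subset of $Z\times C$. It is closed because $C$ is compact. So $M$ is continuous. Finally, by (1), $F(p(A),g,w)$ is the normalization of the nonzero matrix $\big(\operatorname{Tr}[MA^iA^{j*}]\big)_{i,j\le n}$, which is continuous on $Z$. ∎

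## 4. Proof of Theorem 1

**Atlases exist.** Charts pull back along continuous maps, and the sets $O_\ell$ cover $\mathcal B_U$. It therefore suffices to give a chart for the identity map on each $O_\ell$.

The homomorphism $G\to\mathrm{PU}(r)$ defined by $\Gamma_\ell$ has compact graph, so it is continuous. Lift it to $w:G\to\mathrm U(r)$ by making the first nonzero matrix entry positive. Then $w(1)=1$, and $w$ is continuous on each of finitely many Borel sets that partition $G$. Its multiplier is a normalized Borel cocycle. Choose a Borel function $b:G\to\mathbb T$ so that the multiplier $\eta$ of $bw$ is a chosen representative, and set
$$\sigma(g,\omega)=F\big(\omega,g,b(g)w(g)\big)=b(g)\,F\big(\omega,g,w(g)\big).$$

This map is Borel by Lemma 3, and (C1) holds by definition. Condition (C2) holds with multiplier $\eta$ by Lemma 2. Condition (C3) holds because $F$ is continuous and $\Gamma_\ell$ is compact.

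**Every atlas gives a cocycle.** Let $x\in O_\alpha\cap O_\beta$ and $\phi=\phi_{\alpha\beta}(x)$. By (3) and (C2), $\phi:G\to\mathbb T$ is Borel and
$$\eta_\beta(g,h)=\frac{\phi(g)\phi(h)}{\phi(gh)}\,\eta_\alpha(g,h).$$
The two representatives are thus cohomologous, hence equal. So $\phi$ is a homomorphism. A Borel homomorphism from a locally compact group to $\mathbb T$ is continuous [4, Theorem 22.18], so $\phi\in\widehat G$.

A nontrivial subgroup of $\mathbb T$ contains an element with nonpositive real part. Distinct characters are therefore at uniform distance at least $\sqrt2$. By (C3), $\phi_{\alpha\beta}$ is locally constant. The identity $\phi_{\alpha\beta}\phi_{\beta\gamma}=\phi_{\alpha\gamma}$ is immediate from (3).

**The class is independent of choices.** For fixed representatives, the union of two atlases is an atlas. Its cocycle restricts to the two given cocycles, so they have the same Čech class.

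If each representative $\eta$ is changed by the coboundary of a Borel function $b_\eta$, multiply every chart with multiplier $\eta$ by $b_\eta(g)$. This gives an atlas for the new representatives. Overlapping charts have the same multiplier, so (3) is unchanged. This proves (a).

**Naturality.** Pulling back an atlas for the identity gives $\Phi(f)=f^*\Phi_U$. For an isometric intertwiner $\iota$, the definitions give
$$\Gamma_{\iota k}=\Gamma_k,\qquad t_{\iota k}=t_k,\qquad \xi(\iota k,v)=\iota\,\xi(k,v)\,\iota^*.$$
So if $(O_\alpha,\sigma_\alpha)$ is an atlas for $f$, then $(O_\alpha,\iota\sigma_\alpha\iota^*)$ is an atlas for $\iota_*f$ with the same transition functions. This proves (b).

**Invariance.** On any space, $\check H^1(\,\cdot\,;\widehat G)$ classifies principal $\widehat G$-bundles through their transition functions, compatibly with pullback. Let $P\to\mathcal B_U$ be the bundle of $\Phi_U$. It is a covering map, since $\widehat G$ is discrete. Covering maps have unique homotopy lifting for arbitrary domains [3, Proposition 1.30].

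Given a homotopy $f_s:X\to\mathcal B_U$, lift the homotopy $f_0^*P\to X\xrightarrow{f_s}\mathcal B_U$, starting from the canonical map $f_0^*P\to P$. The lift is $\widehat G$-equivariant by uniqueness. At $s=1$ it gives a map of principal bundles $f_0^*P\to f_1^*P$ over $X$, which is necessarily an isomorphism. Hence $\Phi(f_0)=\Phi(f_1)$.

The other two moves that generate phase equivalence preserve $\Phi$ by (b). This proves (c). ∎

## 5. Every class occurs

In [2, §5], separate computations show that the invariant is nontrivial over $S^1$, $\mathbb{RP}^2$ and certain lens spaces. One construction, a partition-of-unity version of the usual dimer pump (see [1, 8]), gives nontrivial families over all of these spaces.

**Theorem 2.** *If $X$ is compact Hausdorff, every class in $\check H^1(X;\widehat G)$ equals $\Phi(\psi)$ for some family $\psi:X\to\mathcal B_W$.*

*Proof.* Represent the class by a cocycle $\phi$ on a finite open cover $O_1,\dots,O_m$. Choose continuous functions $\rho_a\ge0$ and $s_a$ with compact supports in $O_a$, such that $\sum_a\rho_a^2=1$ and $s_a=1$ on $\operatorname{supp}\rho_a$. On the compact sets $\operatorname{supp}s_a\cap\operatorname{supp}s_b$, the functions $\phi_{ba}$ all take values in one finite set $\Lambda\subset\widehat G$.

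Let $W$ have an orthonormal basis indexed by the triples $(a,b,\nu)$ with $\nu\in\Lambda$, where $g$ acts on the basis vector $(a,b,\nu)$ by $\nu(g)$. With $e_{ab}$ the $m\times m$ matrix units, define
$$A^{(a,b,\nu)}(x)=\begin{cases}s_a(x)\rho_b(x)\,e_{ab}&\text{if }x\in O_a\cap O_b\text{ and }\phi_{ba}(x)=\nu,\\ 0&\text{otherwise.}\end{cases}$$
This is continuous in $x$.

Let $I(x)=\{a:\rho_a(x)>0\}$, and let $J$ be the inclusion $\mathbb C^{I(x)}\subset\mathbb C^m$. Then $A(x)$ presents a core $k$. Its nonzero matrices are the $\rho_b(x)e_{ab}$, one for each pair $a,b\in I(x)$, and $t_k=\operatorname{diag}(\rho_a(x)^2)$.

For $x\in O_\alpha$, put
$$v_\alpha(g)=\operatorname{diag}\big(\phi_{a\alpha}(x)(g)\big)_{a\in I(x)}.$$
The cocycle identity gives $v_\alpha(g)^*e_{ab}v_\alpha(g)=\phi_{ba}(x)(g)\,e_{ab}$, so $gk=v_\alpha(g)^*kv_\alpha(g)$. Hence $\psi(x)=[k]$ is a continuous map into $\mathcal B_W$.

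Each $v_\alpha$ has multiplier $1$, which we choose as the representative of the trivial class. The matrix $M_\alpha=Jt_kv_\alpha(g)J^*$ is diagonal with entries $\rho_a(x)^2\phi_{a\alpha}(x)(g)$, extended by zero, so it is continuous on $G\times O_\alpha$. Therefore $\xi(k,v_\alpha(g))$, the normalization of $\big(\operatorname{Tr}[M_\alpha A^iA^{j*}]\big)_{i,j}$, is continuous there. Since $G$ is compact, it is a chart. Finally $v_\beta=\phi_{\alpha\beta}v_\alpha$, so $\Phi(\psi)=[\phi]$. ∎
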